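\documentclass[notitlepage,11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\E{\mathbb{E}}
\def\Rbuco{\R^n\!\setminus\!\{0\}}
\def\eps{\varepsilon}
\def\f{\varphi}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cA{\mathcal{A}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\cE{\mathcal{E}}
\def\proof{\noindent{\textbf{Proof. }}}
\def\QED{\hfill {$\square$}\goodbreak \medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Weighted Rellich inequalities in $L^p$:\\ when is the radial constant sharp?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize We study Rellich inequalities of any order with power weights, for functions without symmetry. We show that the radial constant is the best one in two explicit ranges outside the classical range, and we find all the parameters for which it is the best one for every $p$. For even orders we prove that symmetry is governed by a critical exponent, whose asymptotics we compute, and that for $p\neq2$ the Hilbertian formula for the best constant holds only when it gives the radial value.
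\end{abstract}

\section{Introduction}

This paper deals with the best constant $C_{\alpha,k,p}$ in the inequality
\begin{equation}
\label{eq:main}
\int_{\R^n}|x|^{\alpha}|\nabla^ku|^p\,dx\ge C_{\alpha,k,p}\int_{\R^n}|x|^{\alpha-kp}|u|^p\,dx
\qquad\forall\, u\in C^\infty_c(\Rbuco).
\end{equation}
The integers $n,k$ are at least $2$, $\alpha$ is real and $1<p<\infty$. The symbol $\nabla^k$ stands for $\Delta^m$ if $k=2m$ and for $\nabla\Delta^m$ if $k=2m+1$.

Musina \cite[Theorem 1.1]{Mu} computed the best constant $c_{\alpha,k,p}$ among radial functions, and left the non radial problem open. To state her result we set
$$
H=\frac{n+\alpha}{p}-k,\qquad B=n-2m-H,\qquad
\Lambda_j=\prod_{h=0}^{m-1}(j+H+2h)(j+B+2h),
$$
where $j\ge0$ is an integer, and
$$
\mu_j=\begin{cases}|\Lambda_j|&\text{if $k$ is even,}\\
|\Lambda_j|\sqrt{(H+2m)^2+j(j+n-2)}&\text{if $k$ is odd.}\end{cases}
$$
Then $c_{\alpha,k,p}=\mu_0^p$. Of course $C_{\alpha,k,p}\le c_{\alpha,k,p}$.

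The constant $C_{\alpha,k,p}$ is known in two situations. If $H,B>0$, then $C_{\alpha,k,p}=c_{\alpha,k,p}$ by the results of Okazawa \cite{Ok}, Davies and Hinz \cite{DH} and Mitidieri \cite{Mi}, and by iteration. If $p=2$, then spherical harmonics give
\begin{equation}
\label{eq:hilbert}
C_{\alpha,k,2}=\min_{j\ge0}\mu_j^2,
\end{equation}
see Ghoussoub and Moradifam \cite{GM} and Caldiroli and Musina \cite{CM} for $k=2$, and Yafaev \cite{Ya} for higher orders without weight.

For $k=2$ and any $p$, Metafune, Sobajima and Spina \cite{MSS} proved that $C_{\alpha,2,p}>0$ if and only if no $\mu_j$ vanishes. They also gave estimates for the best constant, and its value on certain subspaces. As is pointed out in \cite{MNSS}, its value on the whole space is unknown if $p\neq2$ and $HB<0$. Related symmetry questions for a planar Hessian--gradient inequality are studied by Das \cite{Das}.

Our first result removes the symmetry assumption from Musina's theorem in two new ranges. We put $\bar p=\max\{p,p'\}$.

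\begin{Theorem}
\label{T:range}
Let $n,k\ge2$ and $p>1$. Then $C_{\alpha,k,p}=c_{\alpha,k,p}$ in each of the following cases:
\begin{description}
\item$i)$ $\min\{H,B\}\ge-1/\bar p$;
\item$ii)$ $n$ is odd and $\max\{H,B\}\le1$.
\end{description}
\end{Theorem}

For even $k$ the classical range is $kp-n<\alpha<np-n$, and it is empty if $k\ge n$. Condition $i)$ moves both endpoints outwards by $\min\{1,p-1\}$. For instance, if $n\ge3$ then
$$
\int_{\R^n}|\Delta u|^p\,dx\ge\Big|\frac np-2\Big|^p\Big(\frac n{p'}\Big)^p\int_{\R^n}|x|^{-2p}|u|^p\,dx
\qquad\forall\, u\in C^\infty_c(\Rbuco)
$$
holds, with sharp constant, for $1<p\le\frac{n+1}{2}$, and not only for $p<\frac n2$. Condition $ii)$ reads $(n-1)p-n\le\alpha\le(k+1)p-n$ for even $k$, and it is new when $k>n$.

To describe the general picture we fix $n,k,H$ and let $p$ vary, with $\alpha=p(H+k)-n$. The numbers $\mu_j$ then stay fixed. We define
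$$
\cP=\{p\in(1,\infty)~|~C_{\alpha,k,p}=c_{\alpha,k,p}\}.
$$

\begin{Theorem}
\label{T:class}
Assume that $\mu_0\neq0$.
\begin{description}
\item$i)$ One has $\cP=(1,\infty)$ if and only if
\begin{equation}
\label{eq:pos}
\min\{H,B\}\ge0,\qquad\text{or}\qquad n\text{ is odd and }\max\{H,B\}\le1.
\end{equation}
In all other cases $\cP$ is bounded.
\item$ii)$ If $\mu_0<\mu_j$ for every $j\ge1$, then $\cP$ contains a neighborhood of $2$.
\item$iii)$ If $k$ is even and (\ref{eq:pos}) fails, then
$$
\cP=\begin{cases}
[p_0',p_0]\ \text{ for some }p_0\in(2,\infty)&\text{if }\mu_0<\min_{j\ge1}\mu_j,\\
\{2\}&\text{if }\mu_0=\min_{j\ge1}\mu_j,\\
\emptyset&\text{if }\mu_0>\min_{j\ge1}\mu_j.
\end{cases}
$$
\end{description}
\end{Theorem}

For $k=2$, the three alternatives in $iii)$ are $-\frac{n-1}2<HB<0$, $HB=-\frac{n-1}2$ and $HB<-\frac{n-1}2$. Letting $n\to\infty$, one sees that for $p=2$ the number $1/\bar p$ in Theorem \ref{T:range} is the largest that works in all dimensions.

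In view of (\ref{eq:hilbert}) and of \cite{MSS}, the natural guess for the non radial constant is $\min_j\mu_j^p$. It fails whenever it would say something different from the radial formula.

\begin{Theorem}
\label{T:strict}
Let $k$ be even and $p\neq2$, and assume that no $\mu_j$ vanishes. Then
$$
0<C_{\alpha,k,p}\le\min_{j\ge0}\mu_j^p,
$$
and equality holds if and only if $p\in\cP$. In particular, the inequality is strict if $\mu_j\le\mu_0$ for some $j\ge1$.
\end{Theorem}

If $k<n$ is even and $H=-b$ with $0<b\le\frac12$, then Theorem \ref{T:range} shows that the critical exponent satisfies $p_0\ge1/b$. The exact rate differs from this bound by a logarithm.

\begin{Theorem}
\label{T:asym}
Let $k<n$ be even and $H=-b$. As $b\to0^+$,
$$
p_0=(1+o(1))\,\frac{\log(1/b)}{\varkappa\, b},\qquad\text{where}\quad
\varkappa=2\int_0^1\frac{r^{k-1}-r^{n-1}}{1-r^2}\,dr .
$$
\end{Theorem}

The same holds for $B=-b$, by the Kelvin transform. We do not obtain a closed formula for $p_0$, nor for $C_{\alpha,k,p}$ when $2\neq p\notin\cP$. Remark \ref{R:sphere} shows that the latter can not be reduced to the obvious problem on the sphere. For odd $k$ we do not know whether $\cP$ is always an interval.

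\medskip

As in \cite{CM} and \cite{Mu}, we use the Emden-Fowler transform. In Section \ref{S:EF} it reduces the question to the $L^p$ contractivity of a convolution operator on a cylinder. In Section \ref{S:sign} we decide when its kernel is positive. In Section \ref{S:burk} we prove contractivity for a sign-changing kernel by means of Burkholder's function \cite{Bu}. The idea of writing an operator as a projection of a Brownian martingale transform goes back to Gundy and Varopoulos \cite{GV}, and was combined with that function by Ba\~nuelos and Wang \cite{BW}. For its use with one-dimensional averaging operators see \cite{BJ}. Theorems \ref{T:class} and \ref{T:strict} are proved in Section \ref{S:class}, and Theorem \ref{T:asym} in Section \ref{S:asym}.

\bigskip

{\small\noindent{\bf Notation.} Functions are real valued, and $c$ denotes positive constants that may change from line to line. We let $\sigma$ be the normalized measure on $\S^{n-1}$ and $\Pi_j$ the projection onto spherical harmonics of degree $j$. We put $f_0=\Pi_0f$ and $\cN=\sum_j j\,\Pi_j$, so that $e^{-s\cN}$ is the Poisson integral at radius $e^{-s}$.

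The cylinder $\Sigma=\R\times\S^{n-1}$ carries the measure $dt\,d\sigma$, and its points are $z=(t,\omega)$, $z'=(s,\omega')$. A {\em kernel} is a function $K(z,z')=K(t-s,\omega\cdot\omega')$ that is integrable in $z'$. We identify it with the corresponding integral operator, whose norm on $L^p(\Sigma)$ is $\|K\|_p$. The adjoint of $K$ is obtained by reversing $t$, hence $\|K\|_p=\|K\|_{p'}$. We say that $K$ {\em decays exponentially} if $e^{\eps|t|}K$ is a kernel for some $\eps>0$.}

\section{The Emden-Fowler transform}
\label{S:EF}

Write $u(x)=|x|^{-H}g(\log|x|,x/|x|)$. The expression of the Laplacian in polar coordinates gives $(-\Delta)^mu=|x|^{-H-2m}\cL g$, where $\cL$ is the differential operator
$$
\cL=\prod_{h=0}^{m-1}(\cN+H+2h-\partial_t)(\cN+B+2h+\partial_t).
$$
On harmonics of degree $j$ it acts as a polynomial $P_j(\partial_t)$ with $P_j(0)=\Lambda_j$. The zeros of $P_j$ form the set $H+Z_j$, where
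$$
Z_j=\{\,j+2h,\ \ 2m-n-j-2h~|~h=0,\dots,m-1\}.
$$
Put $\cA v=((H+2m)v-\partial_tv,\nabla_{\!\sigma}v)$. Let $\cM=\cL$ if $k$ is even and $\cM=\cA\cL$ if $k$ is odd. Then
\begin{equation}
\label{eq:cyl}
C_{\alpha,k,p}^{1/p}=\inf_{0\neq g\in C^\infty_c(\Sigma)}\frac{\|\cM g\|_p}{\|g\|_p}.
\end{equation}
Since the zeros of $P_j$ are real, $|P_j(i\xi)|\ge|\Lambda_j|$ for $\xi\in\R$, and Plancherel's theorem gives (\ref{eq:hilbert}).

Now test (\ref{eq:cyl}) with $\chi(\eps t)\phi(\omega)$, where $\chi\in C^\infty_c(\R)$, and let $\eps\to0$. We find that $C_{\alpha,k,p}=0$ if some $\Lambda_j$ vanishes. For even $k$ we also obtain
\begin{equation}
\label{eq:sphere}
C_{\alpha,k,p}\int|\phi|^p\,d\sigma\le\int|\cL_0\phi|^p\,d\sigma
\quad\forall\,\phi\in C^\infty(\S^{n-1}),\qquad \cL_0=\sum_j\Lambda_j\Pi_j .
\end{equation}

\begin{Lemma}
\label{L:green}
Assume that no $\Lambda_j$ vanishes. There is a unique kernel $T$ such that $T\cL g=\Lambda_0g$ for all $g\in C^\infty_c(\Sigma)$. It decays exponentially, $T1=1$, and
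$$
C_{\alpha,k,p}^{1/p}\ge\frac{\mu_0}{\|T\|_p},
$$
with equality if $k$ is even.
\end{Lemma}

\proof
For $a\notin\{0,-1,-2,\dots\}$ the operator $\cN+a\pm\partial_t$ is inverted by
\begin{align*}
R_a^\pm f(t)={}&\int_0^\infty e^{-as}\Big(e^{-s\cN}-\sum_{j<-a}e^{-js}\Pi_j\Big)f(t\mp s)\,ds\\
&-\sum_{j<-a}\int_0^\infty e^{(a+j)s}\,\Pi_jf(t\pm s)\,ds,
\end{align*}
as one checks on each space of harmonics. Let $J$ be the least nonnegative integer larger than $-a$. The kernel on the sphere of the operator in parentheses has $L^1$ norm $O(e^{-Js})$. Hence $R^\pm_a$ is an exponentially decaying kernel, and so is
\begin{equation}
\label{eq:T}
T=\prod_{h=0}^{m-1}\big[(H+2h)R^-_{H+2h}\big]\big[(B+2h)R^+_{B+2h}\big].
\end{equation}
Clearly $T\cL=\cL T=\Lambda_0$ and $T1=1$.

If $f\in C^\infty_c(\Sigma)$, then $Tf$ and all its derivatives are bounded and belong to $L^p$, because $T$ commutes with translations and rotations. By cutting off $Tf$ in $t$ we see that $\cL C^\infty_c(\Sigma)$ is dense in $L^p$. This gives uniqueness, and shows that $\inf\|\cL g\|_p/\|g\|_p=|\Lambda_0|/\|T\|_p$. For odd $k$ use in addition the Hardy inequality $\|(H+2m)v-\partial_tv\|_p\ge|H+2m|\,\|v\|_p$.
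\QED

Thus $p\in\cP$ whenever $\|T\|_p\le1$. Notice that for $a>0$ the kernel $aR_a^\pm$ is nonnegative and has integral $1$, so that it is a contraction in every $L^p$.

\section{The sign of the Green kernel}
\label{S:sign}

\begin{Proposition}
\label{P:positive}
If $\Lambda_0\neq0$ and (\ref{eq:pos}) holds, then no $\Lambda_j$ vanishes and $T\ge0$. Hence $\|T\|_p\le1$ for every $p$.
\end{Proposition}

\proof
If $H,B\ge0$, then $H,B>0$ and we use (\ref{eq:T}). Let $n$ be odd and $H,B\le1$. If $2m<n$, then $H+B\ge1$ and we are in the previous case. So we assume that $d=2m-n$ is a positive odd integer.

We have $-1\le-H\le d+1$. All integers in this interval belong to $Z_0$, because $n\ge3$. Since $\Lambda_0\neq0$, there is an integer $i\in[-1,d]$ such that $i<-H<i+1$. In particular no $\Lambda_j$ vanishes.

For $\omega\neq\omega'$ put $F(\rho)=|\rho\omega-\omega'|^d$. With coefficients $a_l=a_l(\omega\cdot\omega')$, we have $F=\sum_la_l\rho^l$ for $\rho<1$ and $F=\sum_la_l\rho^{d-l}$ for $\rho>1$. Define
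$$
R(\rho)=F(\rho)-\sum_{l=0}^{i}a_l\rho^l-\sum_{l=0}^{d-1-i}a_l\rho^{d-l}.
$$
The expansion of $R$ at $0$ contains only powers $\ge i+1$, and its expansion at infinity only powers $\le i$.

Let $x=|x|\omega$ and $y=|y|\omega'$. The function $a_l|x|^l|y|^{d-l}$ is the homogeneous term of degree $l$ in the Taylor series of $|x-y|^d$ at $x=0$. Likewise $a_l|y|^l|x|^{d-l}$ is such a term at $y=0$. Both are therefore annihilated by $\Delta_y^m$ in $\Rbuco$. As $|x|^d$ is a nonzero multiple of the fundamental solution of $\Delta^m$, for $u\in C^\infty_c(\Rbuco)$ we get
$$
u(x)=\pm c\int_{\R^n}|y|^dR\big(|x|/|y|\big)(-\Delta)^mu(y)\,dy .
$$
On the cylinder, this says that a multiple of $e^{Ht}R(e^t)$ is a left inverse of $\cL$. It is a kernel because $H+i<0<H+i+1$. By uniqueness, $T$ is a multiple of it.

Since $T1=1$, it remains to show that $R$ has constant sign. We have
$$
F(\rho)=c\int|e\cdot(\rho\omega-\omega')|^d\,d\sigma(e).
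$$
As $d$ is odd, the distributional derivative of order $d+1$ of any function $|a\rho-a'|^d$ is nonnegative. Thus $R^{(d+1)}=F^{(d+1)}\ge0$. The derivatives of $R$ of orders $d,\dots,i+1$ vanish at infinity, and those of orders $i,\dots,0$ vanish at $0$. Integrating first from infinity and then from $0$, we conclude that $(-1)^{d-i}R\ge0$.
\QED

The converse holds for even and odd orders alike.

\begin{Proposition}
\label{P:converse}
If $\mu_0\neq0$ and $\cP$ is unbounded, then (\ref{eq:pos}) holds.
\end{Proposition}

\proof
No $\Lambda_j$ vanishes, as $\cP\neq\emptyset$. Let $\widetilde\cL=\cL$ if $k$ is even, and $\widetilde\cL=(H+2m-\partial_t)\cL$ if $k$ is odd. In the latter case $H+2m\neq0$. So there is an exponentially decaying kernel $K$ with $\widetilde\cL K=\pm\mu_0$ and $K1=1$.

We claim that $K\ge0$. Letting $p\to\infty$ in $\cP$ we get $\mu_0\|g\|_\infty\le\|\cM g\|_\infty$ for $g\in C^\infty_c(\Sigma)$. Slowly varying cut-offs extend this to bounded smooth functions with bounded derivatives. Take $g=1-\eps Kf$, where $0\le f\in C^\infty_c(\Sigma)$. The tangential part of $\cM g$, if present, is $O(\eps)$, so
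$$
|\cM g|^2=\mu_0^2(1-\eps f)^2+O(\eps^2)\le\mu_0^2+O(\eps^2).
$$
Thus $1-\eps Kf\le1+O(\eps^2)$ as $\eps\to0^+$. Hence $Kf\ge0$, and the claim follows.

On harmonics of degree $j$, $\widetilde\cL$ acts as a polynomial $\widetilde P_j(\partial_t)$, and $K$ as the convolution with a function $K_j(t)$. The Funk--Hecke formula and $K\ge0$ give $|K_j|\le K_0$. For $\zeta$ near $0$ we have
$$
\int_\R e^{-\zeta t}K_j(t)\,dt=\frac{\widetilde P_0(0)}{\widetilde P_j(\zeta)}.
$$
Let $I$ be the largest open interval around $0$ that contains no zero of $\widetilde P_0$. The function $K_0$ is a convolution of one-sided exponentials, whose exponents are the zeros of $\widetilde P_0$. So the integral converges absolutely for ${\rm Re}\,\zeta\in I$ if $j=0$, and then for every $j$. It follows that no $P_j$ vanishes in $I$.

Assume that $\min\{H,B\}<0$, that is, $-H>0$ or $-H<2m-n$. The set $\bigcup_jZ_j$ contains all integers that are $\ge0$ or $\le2m-n$, and it does not contain $-H$. Hence $i<-H<i+1$ for two consecutive integers in this set. By the previous paragraph, both belong to $Z_0\cup\{2m\}$. One of them is odd, which forces $n$ to be odd. Then the odd one is at most $2m-n$, and the even one is nonnegative. Therefore $-1<-H<2m-n+1$, that is, $H,B<1$.
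\QED

\section{Contractivity without positivity}
\label{S:burk}

Let $p\ge2$. We use Burkholder's function in the normalization
$$
U(X,Y)=p^{2-p}\,(|Y|-|X|)\big(|X|+(p-1)|Y|\big)^{p-1},\qquad X,Y\in\R .
$$
It has the following two properties, see \cite{Bu} and \cite{BW}. First,
\begin{equation}
\label{eq:major}
|Y|^p-|X|^p\le U(X,Y).
\end{equation}
Second, if $a,a'\in\R^n$ and $(p-1)|a'|\le|a|$, then in the sense of distributions
\begin{equation}
\label{eq:hess}
|a|^2U_{XX}+2\,a\cdot a'\,U_{XY}+|a'|^2U_{YY}\le0 .
\end{equation}
Indeed, for $X,Y>0$ and $S=X+(p-1)Y$, the left hand side is a positive multiple of
$$
S^{p-2}\big((p-1)^2|a'|^2-|a|^2\big)-(p-2)XS^{p-3}|a+(p-1)a'|^2.
$$
Moreover $U$ is even in each variable, $U_X(0^+,Y)=0$ and $U_Y(X,0^+)\le0$.

Fix $0\le\kappa\le\frac1{p-1}$. By (\ref{eq:hess}), $U$ is concave in the direction $(1,-\kappa)$. Its tangent line at a point $(r,r)$ gives
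\begin{equation}
\label{eq:tangent}
U(r+h,r-\kappa h)\le-p(1+\kappa)|r|^{p-2}r\,h\qquad\forall\, r,h\in\R .
\end{equation}
For $r=0$ this is evident, as $\kappa\le1$.

\begin{Lemma}
\label{L:mart}
For $0<\rho<1$ put $D_\rho=\sum_{j\ge1}\rho^{j-1}\Pi_j$. If $f$ is a finite sum of spherical harmonics and $y\in\R$, then
$$
\int|y-\kappa D_\rho f|^p\,d\sigma-\int|f|^p\,d\sigma\le U(f_0,y).
$$
\end{Lemma}

\proof
There is a random rotation $Q$ such that
\begin{equation}
\label{eq:rot}
\E\,\psi(Qx)=\psi(\rho x)\qquad\text{for every harmonic polynomial $\psi$.}
\end{equation}
In fact $\Delta_\sigma=\sum_{i<l}(x_i\partial_l-x_l\partial_i)^2$, so that $e^{\theta\Delta_\sigma}$ is an average of rotations, given by Brownian motion on $SO(n)$. With $\rho=e^{-s}$, the subordination formula
$$
e^{-s\cN}=\int_0^\infty e^{\theta\Delta_\sigma}\,\frac{s}{\sqrt{4\pi\theta^3}}\,e^{-\frac{(s-(n-2)\theta)^2}{4\theta}}\,d\theta
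$$
shows that $e^{-s\cN}$ is such an average too. This is (\ref{eq:rot}).

Let $F$ be the harmonic polynomial that extends $f$. Let $W$ be a Brownian motion in $\R^n$ starting at $0$ and independent of $Q$, and let $\tau$ be its exit time from the unit ball. For fixed $Q$ consider the martingales
$$
X_t=F(QW_t),\qquad Y_t=y-\kappa\int_0^t(\nabla F)(QW_r)\cdot dW_r,\qquad t\le\tau .
$$
Their integrands are $a=Q^{-1}(\nabla F)(QW)$ and $a'=-\kappa(\nabla F)(QW)$. They are bounded, and $(p-1)|a'|\le|a|$. All moments of $\tau$ are finite. So It\^o's formula for mollifications of $U$, together with (\ref{eq:hess}), yields $\E\,U(X_\tau,Y_\tau)\le U(f_0,y)$. Since $QW_\tau$ has law $\sigma$, from (\ref{eq:major}) we get
$$
\E|Y_\tau|^p\le\int|f|^p\,d\sigma+U(f_0,y).
$$
Now apply (\ref{eq:rot}) to the components of $\nabla F$. The average of $Y_\tau$ with respect to $Q$ is
$$
y-\kappa\int_0^\tau(\nabla F)(\rho W_r)\cdot dW_r=y-\kappa\,\frac{F(\rho W_\tau)-F(0)}{\rho}=y-\kappa D_\rho f(W_\tau).
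$$
Jensen's inequality ends the proof.
\QED

\begin{Proposition}
\label{P:negative}
Let $1<p<\infty$ and $0<b\le1/\bar p$. Then $\|bR^\pm_{-b}\|_p\le1$.
\end{Proposition}

\proof
By duality and reflection it is enough to consider $R^-_{-b}$ and $p\ge2$. Put $\kappa=\frac b{1-b}\le\frac1{p-1}$. Let $f$ be a finite sum of spherical harmonics with coefficients in $C^\infty_c(\R)$, and define
\begin{equation}
\label{eq:eta}
\eta(t)=b\int_0^\infty e^{-bs}f_0(t-s)\,ds,\qquad\text{so that}\quad\eta'=b(f_0-\eta).
\end{equation}
We set
$$
V_\rho f=\eta-\kappa(f_0-\eta)-\kappa D_\rho f .
$$
Apply Lemma \ref{L:mart} for each $t$, and then (\ref{eq:tangent}) with $r=\eta$ and $h=f_0-\eta$. We obtain
$$
\|V_\rho f\|_p^p-\|f\|_p^p\le\int_\R U\big(f_0,\eta-\kappa(f_0-\eta)\big)\,dt
\le-\frac{p(1+\kappa)}b\int_\R|\eta|^{p-2}\eta\,\eta'\,dt=0 .
$$
Thus $V_\rho$ is a contraction. To conclude, we check that $-bR^-_{-b}$ is an average of translates of these contractions:
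\begin{equation}
\label{eq:average}
-bR^-_{-b}f(t)=(1-b)\int_0^\infty e^{-(1-b)s}\,(V_{e^{-s}}f)(t+s)\,ds .
\end{equation}
Write $\zeta=i\xi$ for the symbol of $\partial_t$. On harmonics of degree $j$, the left hand side has symbol $b/(b+\zeta-j)$. For $j\ge1$ the right hand side has symbol
$$
-\kappa(1-b)\int_0^\infty e^{-(j-b-\zeta)s}\,ds=\frac{b}{b+\zeta-j},
$$
and for $j=0$ it has symbol
$$
\frac{1-b}{1-b-\zeta}\Big(\frac{(1+\kappa)b}{b+\zeta}-\kappa\Big)=\frac b{b+\zeta}.
$$
This proves (\ref{eq:average}).
\QED

\subsection{Proof of Theorem \ref{T:range}}
If $\mu_0=0$ there is nothing to prove. Let $\mu_0\neq0$. In case $i)$, each of the numbers $H+2h$, $B+2h$ is either positive or in $[-1/\bar p,0)$. Hence no $\Lambda_j$ vanishes, and by Proposition \ref{P:negative} all factors in (\ref{eq:T}) are contractions. In case $ii)$, $T$ is a contraction by Proposition \ref{P:positive}. The conclusion follows from Lemma \ref{L:green}.
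\QED

\section{Symmetry and symmetry breaking}
\label{S:class}

\subsection{Proof of Theorem \ref{T:strict}}
Put $\mu=\min_j\mu_j$. Lemma \ref{L:green} and (\ref{eq:sphere}) give $0<C_{\alpha,k,p}\le\mu^p$. If $p\in\cP$, then $C_{\alpha,k,p}=\mu_0^p\ge\mu^p$ and equality holds.

Conversely, assume that $C_{\alpha,k,p}=\mu^p$, and let $j$ be the largest index such that $\mu_j=\mu$. We have to show that $j=0$. The argument is akin to the classical one for contractive projections, see \cite{An}.

Suppose that $j\ge1$. The harmonic $\phi={\rm Re}(\omega_1+i\omega_2)^j$ gives equality in (\ref{eq:sphere}). Differentiating in the direction of a harmonic $Y$ of degree $l$, we get
$$
(\Lambda_j\Lambda_l-\mu^2)\int|\phi|^{p-2}\phi\,Y\,d\sigma=0 .
$$
The first factor is nonzero for $l>j$. Therefore $|\phi|^{p-2}\phi$ is a polynomial of degree at most $j$. Restricting it to the circle $\omega_1^2+\omega_2^2=1$, we find that $|\cos j\theta|^{p-2}\cos j\theta$ is a trigonometric polynomial of degree at most $j$. It is even, and it changes sign under the shift by $\pi/j$. So it is a multiple of $\cos j\theta$, which is impossible for $p\neq2$.
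\QED

\subsection{Proof of Theorem \ref{T:class}}
Statement $i)$ follows from Propositions \ref{P:positive} and \ref{P:converse}.

\medskip\noindent{\bf Proof of $ii)$.}
No $\Lambda_j$ vanishes. We define an operator $\cT$ that maps fields $w=(w_0,w'):\Sigma\to\R\times\R^n$ to scalar functions. For even $k$ put $\cT w=Tw_0$, and regard $\cM g$ as the field $(\cL g,0)$. For odd $k$ put
$$
\cT=(H+2m)\,T(\cA^*\cA)^{-1}\cA^*,\qquad \cA^*\cA=(H+2m)^2-\partial_t^2-\Delta_\sigma .
$$
In both cases $\cT\cM g=\pm\mu_0g$. So it suffices to prove that $\|\cT\|_p\le1$ for $p$ near $2$.

The Green function of $\cA^*\cA$ on $\Sigma$ and its gradient are integrable and decay exponentially. Hence $\cT w(z)=\int{\bf K}(z,z')\cdot w(z')\,dz'$, where $|{\bf K}|$ and the first component of ${\bf K}$ are exponentially decaying kernels. Moreover
\begin{equation}
\label{eq:mass}
\int{\bf K}(z,z')\,dz=\cT^*1={\bf e}:=(1,0).
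\end{equation}
For $v\in L^2(\Sigma)$ put
$$
q(v)=\|v-v_0\|_2^2+\int_\R\min\{1,\xi^2\}|\widehat{v_0}(\xi)|^2\,d\xi.
$$
The symbol of $\cT\cT^*$ is at most $\mu_0^2/\mu_j^2$ in degree $j$, and at most $H^2/(H^2+\xi^2)$ in degree $0$. Since $\inf_{j\ge1}\mu_j>\mu_0$, we have
$$
q(v)\le c\,(\|v\|_2^2-\|\cT^*v\|_2^2).
$$
On the other hand, by (\ref{eq:mass}) and the Cauchy--Schwarz inequality,
$$
\|\cT^*v-v{\bf e}\|_2^2\le c\iint|{\bf K}|\,|v(z)-v(z')|^2\,dz\,dz'\le c\,q(v).
$$
In the last step we treated $v-v_0$ and $v_0$ separately, and used that $|{\bf K}|$ has a finite second moment in $t$. By the triangle inequality, any field $a\in L^2$ satisfies
\begin{equation}
\label{eq:coercive}
\iint|{\bf K}|\,|a(z')-v(z){\bf e}|^2\,dz\,dz'\le c\,\big(\|a-\cT^*v\|_2^2+\|v\|_2^2-\|\cT^*v\|_2^2\big).
\end{equation}

Write $2/p=1+\theta$. Any field $w\in L^p$ and any $h\in L^{p'}$ can be written as $w=|a|^\theta a$ and $h=|v|^{-\theta}v$, with $a=(a_0,a')$ and $v$ in $L^2$. By (\ref{eq:mass}),
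$$
E_\theta:=\frac{\|w\|_p^p}p+\frac{\|h\|_{p'}^{p'}}{p'}-\int h\,\cT w
=\iint{\bf K}(z,z')\cdot{\bf Y}_\theta(a(z'),v(z))\,dz\,dz',
$$
where
$$
{\bf Y}_\theta(a,v)=\Big(\tfrac{1+\theta}2|a|^2+\tfrac{1-\theta}2v^2-|a|^\theta|v|^{-\theta}a_0v,\ \ a'\big(a_0-|a|^\theta|v|^{-\theta}v\big)\Big).
$$
This function is homogeneous of degree $2$ in $(a,v)$, and jointly continuous in $(\theta,a,v)$ for $|\theta|<1$. It is jointly smooth near the points $a=v{\bf e}\neq0$, and at these points it vanishes together with its gradient in $(a,v)$. By compactness of the unit sphere,
$$
|{\bf Y}_\theta-{\bf Y}_0|\le\eps(\theta)\,|a-v{\bf e}|^2,\qquad\text{where $\eps(\theta)\to0$ as $\theta\to0$.}
$$
The expression in parentheses in (\ref{eq:coercive}) equals $2E_0$, for the same $a$ and $v$. Hence $E_\theta\ge(1-c\,\eps(\theta))E_0\ge0$ if $|\theta|$ is small. This means that $\|\cT\|_p\le1$.

\medskip\noindent{\bf Proof of $iii)$.}
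The last two alternatives follow from (\ref{eq:hilbert}), (\ref{eq:sphere}) and Theorem \ref{T:strict}. In the first one, $\cP=\{p~|~\|T\|_p\le1\}$ by Lemma \ref{L:green}. This set is invariant under $p\mapsto p'$. It is an interval by the Riesz--Thorin theorem, and it is closed in $(1,\infty)$ by (\ref{eq:cyl}). Finally, it is bounded by $i)$ and is a neighborhood of $2$ by $ii)$.
\QED

\begin{Remark}
\label{R:sphere}
One might hope that $C_{\alpha,k,p}$ is always the best constant in the spherical inequality (\ref{eq:sphere}). This is false as well. Take $n=k=2$ and $0<|H|\le\frac12$. The operator $\Lambda_0\cL_0^{-1}=H^2(H^2+\partial_\theta^2)^{-1}$ is the convolution with a positive multiple of $\cos(H(\theta-\pi))$, $0<\theta<2\pi$, which is nonnegative. Thus the best constant in (\ref{eq:sphere}) is $\mu_0^p$ for every $p$. However, $\cP$ is bounded by Theorem \ref{T:class}.
\end{Remark}

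\section{The critical exponent}
\label{S:asym}

In this section we prove Theorem \ref{T:asym}. Thus $k<n$ is even, $H=-b$ and $b>0$ is small. By Theorems \ref{T:range} and \ref{T:class} we have $\cP=[p_0',p_0]$. All constants are independent of $b$.

If $u\in C^\infty_c(\Rbuco)$, then $u(0)=0$ and therefore
$$
u(x)=c\int_{\R^n}\big(|x-y|^{k-n}-|y|^{k-n}\big)(-\Delta)^mu(y)\,dy.
$$
As in the proof of Proposition \ref{P:positive}, we infer that
$$
T=Ae^{-bt}\,\Gamma,\qquad\Gamma(t,\omega\cdot\omega')=1-|e^t\omega-\omega'|^{k-n},
$$
for a constant $A$. The function $\Gamma_*=\Gamma-{\bf 1}_{\{t>0\}}$ satisfies $\int|\Gamma_*|\,d\sigma\le ce^{-|t|}$. Hence $T1=1$ gives $A=b+O(b^2)$.

To integrate the negative part of $\Gamma$ we put $x=e^t\omega$ and use polar coordinates centered at $\omega'$. By the Poisson formula, the mean of $|x|^{-n}$ on the sphere $|x-\omega'|=r<1$ is $(1-r^2)^{-1}$. Thus
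\begin{equation}
\label{eq:neg}
\int_\Sigma\Gamma^-=\int_0^1\frac{r^{k-1}-r^{n-1}}{1-r^2}\,dr=\frac\varkappa2,
\qquad\int_\Sigma|T|=1+\varkappa b+O(b^2).
\end{equation}

\subsection{The upper bound}
Fix $z_0=(0,\omega_0)$ and put $M=2b^{-1}\log(1/b)$. Let $f(z')$ be the sign of $T(z_0,z')$ for $|s|\le M$, and $0$ otherwise. By (\ref{eq:neg}), $Tf(z_0)=1+\varkappa b+O(b^2)$.

The maps $z\mapsto b^{-1}T(z,\cdot)\in L^1(\Sigma)$ are equicontinuous. Indeed $e^{-bt}{\bf 1}_{\{t>0\}}$ has total variation $2$, and $e^{-bt}\Gamma_*\to\Gamma_*$ in $L^1$ as $b\to0$. So for any $\eps\in(0,\varkappa)$ there is a neighborhood $O$ of $z_0$, independent of $b$, on which $Tf\ge1+(\varkappa-\eps)b$ for small $b$. From $\|T\|_{p_0}\le1$ we get
$$
|O|\,(1+(\varkappa-\eps)b)^{p_0}\le2M,
$$
and therefore $\limsup_{b\to0}\,p_0\,b/\log(1/b)\le1/\varkappa$.

\subsection{The lower bound}
Fix $\delta\in(0,1)$ and put
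$$
p=(1-\delta)\frac{\log(1/b)}{\varkappa b}.
$$
We have to prove that $\|T\|_p\le1$ for small $b$. Notice that $b^{-1/p}\le c$ and $pb\le c\log(1/b)$. The function
$$
D(r,r')=|r|^p-|r'|^p-p|r'|^{p-2}r'(r-r')\ge0
$$
satisfies, with absolute constants,
\begin{equation}
\label{eq:D}
p|r'|^{p-1}|r-r'|\le c\big(|r'|^{p/2}\sqrt D+D\big),\qquad|r|^p\le c\,(|r'|^p+D).
\end{equation}
For the first inequality, observe that $D(1+h,1)$ is convex in $h$ and comparable to $p^2h^2$ for $|h|\le1/p$. The second one follows from the first.

Let $f\in C^\infty_c(\Sigma)$ and $g=Tf$, and define $\eta$ by (\ref{eq:eta}). By (\ref{eq:T}), $g_0=R*\eta$ for a probability density $R$. This density is a convolution of one-sided exponentials with rates at least $1$, so $R(t)\le ce^{-|t|/2}$. We have $\|g_0\|_p\le\|\eta\|_p$ and
\begin{equation}
\label{eq:split}
\|f\|_p^p=\|\eta\|_p^p+\int_\Sigma D(f,\eta),\qquad\|g\|_p^p=\|g_0\|_p^p+\int_\Sigma D(g,g_0).
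\end{equation}
We introduce the kernel $w=e^{3|t|/4}(|\Gamma_*|+e^{-|t|})$, for which $w\ge e^{-|t|/4}$ and $\int w\,d\sigma\le ce^{-|t|/4}$, and the local energy
$$
\cE(z)=\int_\Sigma w(z,z')\,D(f(z'),\eta(s))\,dz'.
$$
We claim that
\begin{equation}
\label{eq:claim}
D(g(z),g_0(t))\le c\,b^{\delta/4}\,\cE(z)\qquad\forall\,z\in\Sigma.
\end{equation}
Integrating (\ref{eq:claim}) and using (\ref{eq:split}) gives $\|g\|_p\le\|f\|_p$ for small $b$, which is the desired conclusion.

To prove the claim we may take $t=0$. We write $g,g_0,\cE$ for the values at $z$, and $w$ for $w(z,\cdot)$. Put
$$
\f=|\eta|^p,\qquad d(s)=\int D(f(s,\cdot),\eta(s))\,d\sigma,\qquad N=\f(0)+b\,\cE .
$$
Then $\int e^{-|s|/4}d(s)\,ds\le\cE$, and (\ref{eq:eta}), (\ref{eq:D}) give
\begin{equation}
\label{eq:ode}
|\f'|\le cb\,\big(\sqrt{\f d}+d\big)\le cb\,(\f+d).
\end{equation}
For small $b$, Gronwall's lemma yields
$$
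\f(s)\le e^{|s|/8}\f(0)+cb\,\Big|\int_0^se^{|s-r|/8}d(r)\,dr\Big|.
$$
Hence $\f(s)\le ce^{|s|/4}N$ and, by Fubini's theorem, $\int e^{-|s|/4}\f\,ds\le cN$. From Jensen's inequality, (\ref{eq:D}) and H\"older's inequality we obtain
\begin{equation}
\label{eq:bounds}
|g_0|^p\le cN,\qquad\int w\,|f|^p\le\frac{cN}b,\qquad\int w\,(|f|+|\eta|)\le cN^{1/p}.
\end{equation}
The operator $T-\Pi_0T$ annihilates functions of $s$ alone, and its kernel is $Ae^{-bt}(\Gamma_*-\int\Gamma_*\,d\sigma)$. Thus
\begin{equation}
\label{eq:osc}
|g-g_0|\le cb\int e^{-|s|/2}\,w\,|f-\eta|\le cb\,N^{1/p}.
\end{equation}
We distinguish two cases.

\medskip\noindent{\bf Large energy: $b\,\cE\ge b^{\delta/4}\f(0)$.}
Split $T=T'+T''$, where $T'=Ae^{-bt}{\bf 1}_{\{t>L\}}$. Then $T'f(z)=\beta\,\eta(-L)$, with $\beta=\int T'\le2$. By (\ref{eq:neg}) we can fix $L$, depending on $\delta$, such that for small $b$
$$
\beta+\int|T''|=1+2\int(T'')^-\le1+(\varkappa+ce^{-L}+cb)\,b\le1+\Big(1+\frac\delta2\Big)\varkappa b .
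$$
Since $|T''|\le cb\,w$, H\"older's inequality and (\ref{eq:bounds}) give
$$
|g|^p\le e^{(1+\delta/2)\varkappa bp}\Big(\beta\,\f(-L)+\int|T''|\,|f|^p\Big)\le c\,b^{\delta/2-1}N .
$$
Using (\ref{eq:bounds}) and (\ref{eq:osc}) we get
$$
D(g,g_0)\le|g|^p+p|g_0|^{p-1}|g-g_0|\le c\,(b^{\delta/2-1}+pb)N\le c\,b^{\delta/2-1}N.
$$
As $N\le2b^{1-\delta/4}\cE$, the claim follows.

\medskip\noindent{\bf Small energy: $b\,\cE<b^{\delta/4}\f(0)$.}
By homogeneity we assume that $\f(0)=1$, so that $N\le2$. Let $(-S,S)$ be the largest symmetric interval on which $\frac12<\f<2$. It is bounded, because $\f$ is integrable. Integrating the first inequality in (\ref{eq:ode}) over it, we find
$$
\frac12\le cb\,\Big(\sqrt{Se^{S/4}\cE}+e^{S/4}\cE\Big),\qquad\text{whence}\qquad e^{-S/2}\le cb\,\cE .
$$
In the integral in (\ref{eq:osc}) we use (\ref{eq:D}) for $|s|<S$, and (\ref{eq:bounds}) for $|s|\ge S$. This gives
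$$
p\,|g-g_0|\le cb\,(\sqrt\cE+\cE)+c\,pb\,e^{-S/2}\le cb\,\big(\sqrt\cE+\cE\log(1/b)\big).
$$
The right hand side is at most $1$ for small $b$. Together with $|g_0|^p\le c$, this shows that $\max\{|g|,|g_0|\}^{p-2}\le c$. By Taylor's formula,
$$
D(g,g_0)\le c\,p^2|g-g_0|^2\le cb\,\cE\,\big(b+b^{\delta/4}\log^2(1/b)\big)\le cb\,\cE .
$$
Thus (\ref{eq:claim}) holds in both cases, and Theorem \ref{T:asym} is proved.
\QED

\begin{thebibliography}{99}
\footnotesize

\bibitem{An} T. And\^o, Contractive projections in $L_p$ spaces, {\em Pacific J. Math.} {\bf 17} (1966), 391--405.

\bibitem{BJ} R. Ba\~nuelos, P. Janakiraman, On the weak-type constant of the Beurling--Ahlfors transform, {\em Michigan Math. J.} {\bf 58} (2009).

\bibitem{BW} R. Ba\~nuelos, G. Wang, Sharp inequalities for martingales with applications to the Beurling--Ahlfors and Riesz transforms, {\em Duke Math. J.} {\bf 80} (1995), 575--600.

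\bibitem{Bu} D. L. Burkholder, Explorations in martingale theory and its applications, in {\em Lecture Notes in Math.} {\bf 1464}, Springer, 1991, 1--66.

\bibitem{CM} P. Caldiroli, R. Musina, Rellich inequalities with weights, {\em Calc. Var. Partial Differential Equations} {\bf 45} (2012), 147--164.

\bibitem{Das} S. Das, Critical resonance and the radial branch in Maz'ya's weighted Hessian--gradient inequality, preprint arXiv:2611.09009 (2026).

\bibitem{DH} E. B. Davies, A. M. Hinz, Explicit constants for Rellich inequalities in $L_p(\Omega)$, {\em Math. Z.} {\bf 227} (1998), 511--523.

\bibitem{GM} N. Ghoussoub, A. Moradifam, Bessel pairs and optimal Hardy and Hardy--Rellich inequalities, {\em Math. Ann.} {\bf 349} (2011), 1--57.

\bibitem{GV} R. F. Gundy, N. Th. Varopoulos, Les transformations de Riesz et les int\'egrales stochastiques, {\em C. R. Acad. Sci. Paris} {\bf 289} (1979), A13--A16.

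\bibitem{MNSS} G. Metafune, L. Negro, M. Sobajima, C. Spina, Rellich inequalities in bounded domains, {\em Math. Ann.} {\bf 379} (2021); arXiv:1907.10341.

\bibitem{MSS} G. Metafune, M. Sobajima, C. Spina, Weighted Calder\'on--Zygmund and Rellich inequalities in $L^p$, {\em Math. Ann.} {\bf 361} (2015), 313--366; arXiv:1309.1302.

\bibitem{Mi} E. Mitidieri, A simple approach to Hardy inequalities, {\em Math. Notes} {\bf 67} (2000), 479--486.

\bibitem{Mu} R. Musina, Weighted Sobolev spaces of radially symmetric functions, {\em Ann. Mat. Pura Appl.} {\bf 193} (2014), 1629--1659; arXiv:1206.6957.

\bibitem{Ok} N. Okazawa, $L^p$-theory of Schr\"odinger operators with strongly singular potentials, {\em Japan. J. Math.} {\bf 22} (1996), 199--239.

\bibitem{Ya} D. Yafaev, Sharp constants in the Hardy--Rellich inequalities, {\em J. Funct. Anal.} {\bf 168} (1999), 121--144.

\end{thebibliography}

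\end{document}
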